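\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
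\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[An imprimitivity theorem]{An imprimitivity theorem for commutative operator algebras and homogeneous tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Homogeneous operators, inductive algebras, imprimitivity, bounded symmetric domains, tempered representations}
\subjclass[2020]{Primary 47A13, 22E46; Secondary 47L75, 22D30, 32M15}

\begin{abstract}
A weakly closed commutative algebra of operators is called inductive for a unitary representation $\sigma$ of a group $G$ if it is normalized by $\sigma(G)$. The self-adjoint ones are the subject of Mackey's imprimitivity theorem. Homogeneous operators generate others.

We prove that an irreducible unitary representation of any connected semisimple Lie group has only finitely many inductive algebras, and that each of them is generated by an action of the fibrewise holomorphic functions on a bundle $G\times_P\Omega$ of bounded symmetric domains. For a tempered representation of a group with finite centre, the inductive algebras are exactly those obtained from homogeneous tuples by Mackey induction.

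We then classify, over every irreducible bounded symmetric domain, the homogeneous tuples associated with an irreducible tempered representation of regular infinitesimal character. The representation $\Ind_{MAN}^G(\delta\otimes e^{i\nu})$ has exactly $2^{\dim A}$ of them. In particular each discrete series representation, holomorphic or not, is associated with exactly one homogeneous tuple.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, Hilbert spaces are complex and separable, and algebras are complex and unital. An operator $T$ with spectrum in the closed unit disc is \emph{homogeneous} if it is unitarily equivalent to $\varphi(T)$ for every automorphism $\varphi$ of the disc. A projective unitary representation $\sigma$ of the M\"obius group is \emph{associated} with $T$ if it implements these equivalences:
\[
\sigma(\varphi)^*T\sigma(\varphi)=\varphi(T).
\]
The same terms are used for commuting tuples over a bounded symmetric domain.

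On the disc, Bagchi and Misra \cite{BM2} classified the homogeneous weighted shifts, and Kor\'anyi and Misra \cite{KM1} the homogeneous operators in the Cowen--Douglas class. Bagchi, Hazra and Misra \cite{BHM}, following Clark and Misra \cite{CM}, approach the classification of homogeneous contractions through the minimal unitary dilation, which is a system of imprimitivity on the circle. In several variables, earlier work deals with tuples on Hilbert spaces of holomorphic functions \cite{BM1,MU,KM2} and with normal tuples \cite{MNV}.

In all this work homogeneity appears as a form of imprimitivity in which holomorphic functions replace a $C^*$-algebra. One may ask whether there are any further forms. Let $\sigma$ be an irreducible unitary representation of a group $G$. Following Vemuri, we call a weakly closed commutative algebra $\cA$ of bounded operators \emph{inductive} if
\[
\sigma(g)\cA\,\sigma(g)^{-1}=\cA,\qquad g\in G.
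\]
Nothing is assumed about adjoints, generators or spectra. The self-adjoint inductive algebras are the systems of imprimitivity of Mackey \cite{Mac}, and every homogeneous tuple associated with $\sigma$ generates an inductive algebra. Steger and Vemuri \cite{StV} listed the inductive algebras for $\mathrm{SL}(2,\mathbb R)$. Prasad and Vemuri \cite{PV} did so for its universal cover, and recovered the homogeneous shifts from the list. These computations use the fact that the $K$-isotypic spaces are one-dimensional. Sharma and Vemuri \cite{ShV} showed that inductive algebras for compact groups are self-adjoint. We know of no earlier classification for a non-compact simple group of dimension greater than three.

The purpose of this paper is to show that, for every connected semisimple Lie group, imprimitivity and homogeneity together account for all inductive algebras. In Section 2 we introduce the \emph{boundary spaces}
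\[
X=G\times_P\Omega .
\]
Here $P$ is an open subgroup of a parabolic subgroup, and $\Omega$ is a bounded symmetric domain belonging to some of the simple factors of its Levi subgroup. For the M\"obius group these spaces are a point, the circle, and the disc with either of its complex structures.

In Section 3 we prove the imprimitivity theorem (Theorem \ref{main}). The smooth $K$-finite elements of any inductive algebra form a copy of the algebra of $K$-finite, fibrewise holomorphic functions on a boundary space. Moreover the Harish-Chandra module of $\sigma$ is induced from $P$, and these functions act by
\begin{equation}\label{formula}
(fv)(g)=f(g,S)\,v(g),
\end{equation}
where $S$ is an infinitesimally homogeneous tuple for the inducing module. We also prove that $\sigma$ has only \emph{finitely many} inductive algebras (Theorem \ref{finite}). The starting point is that the centre of the enveloping algebra acts by scalars. This forces the differentials of the elements of $\cA$ to be nilpotent, and so attaches a parabolic subalgebra to every character.

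From Section 4 on, $G$ has finite centre. We show there that if $\sigma$ is tempered, then the inducing representation is unitary and $S$ is a bounded homogeneous tuple. So the inductive algebras of $\sigma$ are exactly those induced from homogeneous tuples (Theorem \ref{tempered}).

The last two sections are about homogeneous tuples over an arbitrary irreducible bounded symmetric domain. In Section 5 a fixed point formula shows that an irreducible representation with regular infinitesimal character is associated with at most $2^r$ tuples, where $r$ is the rank of the domain. In Section 6 we find all the tuples when the representation is also tempered. This covers almost every irreducible representation with respect to Plancherel measure. Each discrete series representation has exactly one tuple, given by multiplication on $L^2$-cohomology (Theorem \ref{discrete}), and $\Ind_{MAN}^G(\delta\otimes e^{i\nu})$ has exactly $2^{\dim A}$ (Theorem \ref{count}).

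Two things are not done here. For non-tempered $\sigma$ we do not decide which of the algebraic actions \eqref{formula} are bounded. For singular infinitesimal character we prove that the homogeneous tuples are finite in number, but we do not list them.

\section{Boundary spaces and homogeneous tuples}

We use \cite{Kn,Wa} for the representation theory of semisimple groups and \cite{Lo} for bounded symmetric domains.

\begin{notation}
(a) $G$ is a connected semisimple Lie group. Its centre $Z$ may be infinite, so that projective representations are included. Lie algebras are complexified, and their real forms carry the subscript $0$. Fix a Cartan involution $\theta$, with decomposition $\fg=\fk+\fs$, and let $K\supset Z$ be the connected subgroup with Lie algebra $\fk_0$. Let $G_\C$ be the adjoint group of $\fg$, and $K_\C\subset G_\C$ the complexification of the compact group $K/Z$. We identify $\fg$ with its dual by the Killing form $\langle\,,\rangle$. The Casimir element is $C=\sum x_ix^i$, where $x_i,x^i$ are dual bases.

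(b) A \emph{covariant algebra} is a commutative algebra $\cR$ which is a $(\fg,K/Z)$-module, with $\fg$ acting by derivations and $K$ by automorphisms. The action of $K$ extends to a rational action of $K_\C$. \emph{Invariant} means stable under $\fg$ and $K$. For $a\in\cR$ put
\[
da=\sum_i(x_i\cdot a)\otimes x^i\in\cR\otimes\fg .
\]
For a character $\chi:\cR\to\C$ put
\[
\fq_\chi=\{x\in\fg:\chi(x\cdot a)=0\text{ for all }a\in\cR\}.
\]
This is a subalgebra, and $\fq_\chi^\perp=\{\chi(da):a\in\cR\}$. The stabilizer $K_\chi$ of $\chi$ in $K_\C$ has Lie algebra $\fk\cap\fq_\chi$.

(c) An action of $\cR$ on a $(\fg,K)$-module $(\sigma,V)$ is \emph{covariant} if $[\sigma(x),a]=x\cdot a$ and $\sigma(k)a\sigma(k)^{-1}=k\cdot a$ for $x\in\fg$, $k\in K$. When $\sigma$ is an irreducible unitary representation, $V$ denotes its space of $K$-finite vectors. This is a simple $\fg$-module with finite $K$-multiplicities.
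\end{notation}

\begin{definition}
A \emph{boundary datum} is a pair $(P,\Omega)$ of the following kind. The group $P\supset Z$ is an open subgroup of a parabolic subgroup of $G$, with Lie algebra $\fp=\fl+\fn$, where $\fl$ is the $\theta$-stable Levi subalgebra. The space $\Omega$ is the symmetric space of a sum $\fl_0'$ of non-compact simple ideals of $\fl_0$, normalized by $K\cap P$, and it carries a complex structure invariant under $P$. Here $P$ acts through $P/N$. We allow $P=G$, and we allow $\Omega$ to be a point. The corresponding \emph{boundary space} is
\[
X=G\times_P\Omega=K\times_{K\cap P}\Omega .
\]
We write $\cO(X)$ for the covariant algebra of smooth $K$-finite functions on $X$ which are holomorphic on each fibre.
\end{definition}

Up to conjugacy there are finitely many boundary data. Partially holomorphic spaces of this kind were used by Wolf \cite{Wo} to realize tempered representations. For the algebras that occur on the unit sphere, compare Nagel and Rudin \cite{NR}.

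Write $\fl=\fl'+\fl''$ as a sum of ideals, and $\fl'=\fs^++\fk'+\fs^-$ for the usual decomposition. We use the Harish-Chandra realization of $\Omega$ as a convex circled domain in $\fs^+$. For $x\in\fl'$ and $z\in\fs^+$ write
\begin{equation}\label{components}
e^{-\ad z}x=x^+(z)+x^0(z)+x^-\in\fs^++\fk'+\fs^- .
\end{equation}
Then $x$ acts on holomorphic functions by $x\cdot f=-\partial_{x^+(z)}f$, while $\fl''+\fn$ acts trivially.

We write $f(g,z)$ for the value of $f\in\cO(X)$ at $[g,z]$, and $o=[1,0]$. Since $K\cap P$ contains the rotations of $\Omega$, the function $f(k,z)$ is a polynomial in $z$ for $k\in K$. Thus
\[
\cO(X)=\bigoplus_{n\ge0}\cO_n,
\]
where $\cO_n$ is the space of $K$-finite sections of the bundle over $K/(K\cap P)$ whose fibre consists of the homogeneous polynomials of degree $n$. A given $K$-type occurs in finitely many $\cO_n$, so it has finite multiplicity in $\cO(X)$. The $K$-fixed functions are constant. The algebra $\cO(X)$ is finitely generated, and $\cO_n$ is spanned by products of $n$ elements of $\cO_1$. The parabolic subalgebra
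\[
\fq_X=\fn+\fl''+\fk'+\fs^-
\]
satisfies $(x\cdot f)(o)=0$ for $x\in\fq_X$, and $\fg/\fq_X=\fk/(\fk\cap\fl)\oplus\fs^+$.

\begin{lemma}\label{taylor}
Let $\chi$ be a character of a covariant algebra $\cR$, fixed by $K\cap P$, with $\fq_\chi\supset\fq_X$. Then
\[
\Phi(a)(k,z)=\sum_{n\ge0}\frac{(-1)^n}{n!}\,\chi(z^n\cdot k^{-1}\cdot a),\qquad k\in K,\ z\in\fs^+,
\]
defines a homomorphism of covariant algebras $\Phi:\cR\to\cO(X)$.
\end{lemma}

\begin{proof}
Let $y\in\fk'$ be the element acting as the identity on $\fs^+$. Then $\chi$ vanishes on the eigenvectors of $y$ with non-zero eigenvalue, and $z$ raises eigenvalues by one. Hence the sum is finite. Clearly $\Phi$ is a $K$-equivariant algebra homomorphism into $\cO(X)$, and
\[
(u\cdot\Phi(a))(o)=\chi(u\cdot a)
\]
for $u\in U(\fs^+)U(\fk)$. Both sides vanish for $u\in\fq_XU(\fg)$. By the Poincar\'e--Birkhoff--Witt theorem the identity therefore holds for all $u\in U(\fg)$. So the analytic function $\Phi(x\cdot a)-x\cdot\Phi(a)$ has zero Taylor series at $o$, and it vanishes because $X$ is connected.
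\end{proof}

Let $\tau$ be a unitary representation of $P$. A commuting tuple $S$ of bounded operators, indexed by linear coordinates on $\fs^+$, is \emph{homogeneous with associated representation} $\tau$ if its Taylor spectrum lies in $\overline\Omega$ and
\[
\tau(p)^*S\tau(p)=p(S),\qquad p\in P.
\]
For $P=G$ this is the usual definition. Given such a pair, formula \eqref{formula} defines commuting operators on the space of $\Ind_P^G\tau$, whose elements are functions $v$ on $G$. They are bounded because $G=KP$. Each translate of a function in $\cO(X)$ is a uniform limit of functions in $\cO(X)$ on the product of $K$ and a neighbourhood of $\overline\Omega$. So the weak closure of these operators is normalized by $G$. We call it the algebra \emph{induced from} $(\tau,S)$. When $\Omega$ is a point, it is Mackey's algebra $L^\infty(G/P)$.

\begin{lemma}\label{integrate}
Let $\tau$ be an irreducible unitary representation of $P/N$, and $S$ a commuting tuple of bounded operators. Suppose that $f\mapsto f(S)$ is an action of the polynomials on the $(K\cap P)$-finite vectors, covariant for $\fp$ and $K\cap P$. Then $S$ is homogeneous with associated representation $\tau$.
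\end{lemma}

\begin{proof}
Let $x\in\fl_0$, and put $x^+=0$ on $\fl''$. We have $[\tau(x),S]=-x^+(S)$ on a core for $\tau(x)$. Hence $S(t)=\tau(\exp tx)^*S\tau(\exp tx)$ is a bounded solution of the polynomial differential equation $S'=x^+(S)$. By uniqueness it stays in the Banach algebra generated by $S$. Applying a character of this algebra gives a bounded integral curve of $x^+$, defined for all real $t$. By the polydisc theorem, every point outside $\overline\Omega$ is carried to infinity by the flow of some $x$. So the spectrum of $S$ lies in $\overline\Omega$, and by uniqueness $S(t)=(\exp tx)(S)$. These one-parameter groups and $K\cap P$ generate $P/N$.
\end{proof}

\section{The imprimitivity theorem}

\subsection{Covariant algebras}
We first isolate three properties of the algebras that act on an irreducible module.

\begin{lemma}\label{three}
Let a covariant algebra $\cR$ act faithfully and covariantly on a Harish-Chandra module $V$ of finite length. Suppose that $V$ is simple under the joint action of $\cR$ and $\fg$. Then:
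\begin{itemize}
\item[(a)] $\cR$ has no non-zero nilpotent elements;
\item[(b)] the elements of $\cR$ annihilated by $\fg$ are the scalars;
\item[(c)] $p(da)=0$ for every $a\in\cR$ and every $G_\C$-invariant homogeneous polynomial $p$ on $\fg$ of positive degree.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use a counting argument familiar from differential polynomial rings (cf.\ \cite{BMS}). The nilradical $\mathfrak N$ is stable under derivations. Suppose $\mathfrak Nv\ne0$. The span of $\mathfrak NU(\fg)v$ is then a non-zero submodule for $\cR$ and $\fg$. So $v=bv$ for some finite sum $b=\sum a_i\sigma(u_i)$ with $a_i\in\mathfrak N$ and $u_i\in U_d(\fg)$. Moving the enveloping algebra to the right, we write $b^n$ as a sum of terms
\[
(w_1\cdot a_{i_1})\cdots(w_n\cdot a_{i_n})\,\sigma(u),\qquad \textstyle\sum_j\deg w_j\le nd .
\]
At least $n/2$ factors of each term lie in the finite-dimensional subspace $\sum_iU_{2d}(\fg)\cdot a_i$ of $\mathfrak N$. This subspace generates a nilpotent ideal. Thus $b^n=0$ for large $n$, a contradiction.

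(b) Such an element commutes with $\cR$, $\fg$ and $K$. It has an eigenvalue on a $K$-isotypic space, and the corresponding eigenspace is all of $V$.

(c) Let $p$ have degree $m$, and let $u$ be the central element of $U(\fg)$ obtained by symmetrizing it. As $V$ has finite length, $\sigma(u)$ satisfies a monic polynomial equation, say of degree $n$. Take the commutator of this equation with $a$, and repeat $mn$ times in all. Since $\cR$ is commutative, the result is $(mn)!\,p(da)^n=0$. Now apply (a).
\end{proof}

For the rest of this subsection $\cR$ is any covariant algebra with the properties (a), (b), (c). These properties pass to invariant subalgebras.

\begin{lemma}\label{parabolic}
For every character $\chi$ of $\cR$, the subalgebra $\fq_\chi$ is parabolic.
\end{lemma}

\begin{proof}
(Compare \cite[Ch.~VIII, \S10]{Bou}.) By (c), the space $\mathfrak u=\fq_\chi^\perp$ consists of nilpotent elements. The Killing form therefore vanishes on $\mathfrak u$, so $\mathfrak u\subset\fq_\chi$. Since $[\fq_\chi,\mathfrak u]\subset\mathfrak u$, the space $\mathfrak u$ is a Lie algebra of nilpotent elements. It lies in $[\fb,\fb]$ for some Borel subalgebra $\fb$, and then $\fq_\chi=\mathfrak u^\perp\supset\fb$.
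\end{proof}

\begin{lemma}\label{simple}
The algebra $\cR$ has countable dimension, and its only invariant ideals are $0$ and $\cR$.
\end{lemma}

\begin{proof}
Assume first that $\cR$ has countable dimension. Then every non-zero $a\in\cR$ is non-zero at some character. Indeed $\cR[a^{-1}]\ne0$ by (a), and a field of countable dimension over $\C$ is $\C$.

\emph{Step 1. If $a\ne0$, there is a character $\chi$ with $\chi(a)\ne0$ and $\fk+\fq_\chi=\fg$.}
Among the characters with $\chi(a)\ne0$, choose one for which $\dim\fk/(\fk\cap\fq_\chi)$ is largest. Let $r=\dim\fg/\fq_\chi$, and choose $a_1,\dots,a_r$ so that the $\chi(da_i)$ are a basis of $\fq_\chi^\perp$. The group $K_\C$ has an open orbit on every flag variety of $\fg$. So there are $x\in\fg$ and $y_1,\dots,y_r\in\fk$ such that the $e^{\ad x}y_j$ are independent modulo $\fq_\chi$. Put $b=\det(y_j\cdot a_i)\in\cR$.

Consider the homomorphism $\chi_t=\chi\circ e^{tx}$ from $\cR$ to $\C[[t]]$. We have
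\[
\chi_t(y_j\cdot a_i)=\big\langle e^{t\ad x}y_j,\ \chi(d(e^{tx}a_i))\big\rangle .
\]
The elements $\chi(d(e^{tx}a_i))$ form a basis of $\fq_\chi^\perp[[t]]$ over $\C[[t]]$, since their constant terms form a basis of $\fq_\chi^\perp$. Hence $\chi_t(b)$ is a unit times $\det\langle e^{t\ad x}y_j,\chi(da_i)\rangle$. The latter is an entire function of $t$ which is non-zero at $t=1$. Thus $\chi_t(ab)\ne0$, and so $ab\ne0$. If $\chi'(ab)\ne0$, the $y_j$ are independent modulo $\fq_{\chi'}$. The choice of $\chi$ now gives $\dim\fk/(\fk\cap\fq_\chi)\ge r$, as required.

\emph{Step 2.} Let $P_{\min}=MAN$ be a minimal parabolic subgroup, let $P_1$ be the product of $Z$ and its identity component, and let $X_1=G/P_1$. \emph{The homomorphisms of covariant algebras $\cR\to\cO(X_1)$ separate the elements of $\cR$.}

Take $a$ and $\chi$ as in Step 1. Then $\fq_\chi$ lies in the open $K_\C$-orbit of its flag variety, so it contains a Borel subalgebra from the open orbit of the full flag variety. After translating $\chi$ by $K_\C$, we may assume $\fq_\chi\supset\fb_\fm+\fa+\fn$, with $\fb_\fm$ a Borel subalgebra of $\fm$. A functional on a locally finite semisimple $\fm$-module which is annihilated by $\fb_\fm$ is annihilated by $\fm$. So Lemma \ref{taylor} gives a homomorphism $\Phi:\cR\to\cO(X_1)$. The translated character is non-zero on the $K$-span of $a$, so $\Phi(a)\ne0$.

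\emph{Step 3.} If $a$ is fixed by $K$, each $\Phi(a)$ is constant. By Step 2, $\fg$ annihilates $a$. Thus $\cR^K=\C$ by (b).

Let $I$ be a proper invariant ideal, so that $I^K=0$. Let $\Phi$ be as in Step 2 and $f\in\Phi(I)$. All derivatives of $f$ lie in $\Phi(I)$ and so have mean zero over $K/Z$. By analyticity,
\[
\int_{K/Z}f(gk)\,dk=0,\qquad g\in G.
\]
Let $\bar f$ be the sum of $f$ over the fibres of the finite covering $X_1\to G/P_{\min}$. The last identity says that $\bar f$ has zero Poisson integral, and so $\bar f=0$. The same applies to every power $f^n\in\Phi(I)$, $n\ge1$. So all power sums of the values of $f$ on a fibre vanish, and $f=0$. By Step 2, $I=0$. In particular each $\Phi$ is injective.

Finally, let $\cR$ be arbitrary. Any countable subset lies in an invariant subalgebra of countable dimension, and this embeds in $\cO(X_1)$. Hence the $K$-multiplicities of $\cR$ are finite, and its dimension is countable.
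\end{proof}

The next lemma is known (see Magid \cite{Mag}); we include the short proof.

\begin{lemma}\label{closed}
Let $\mathfrak M$ be maximal among the proper $K$-stable ideals of $\cR$, and let $\chi$ be a character vanishing on $\mathfrak M$. Then $a\mapsto(k\mapsto\chi(k^{-1}\cdot a))$ is an isomorphism of $\cR/\mathfrak M$ onto $\C[K_\C/K_\chi]$, and $K_\chi$ is reductive.
\end{lemma}

\begin{proof}
The map is injective by maximality; let $\cS$ be its image. Choose a finitely generated $K$-stable subalgebra $\cS_1\subset\cS$ for which the stabilizer of $\chi$ is already $K_\chi$. Then $K_\C/K_\chi$ is a dense open orbit in $\Spec\cS_1$. The ideal of its complement is non-zero and $K$-stable, so it generates the unit ideal of $\cS$. It therefore generates the unit ideal of a finitely generated $K$-stable subalgebra $\cS_2\supset\cS_1$. Now $\Spec\cS_2$ maps into the open orbit, so all of its orbits have full dimension. Thus $\Spec\cS_2=K_\C/K_\chi$, which proves the first assertion. The quotient is affine, so $K_\chi$ is reductive by Matsushima's theorem.
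\end{proof}

\begin{theorem}\label{algebra}
Every covariant algebra with the properties {\rm(a), (b), (c)} of Lemma \ref{three} is isomorphic to $\cO(X)$ for some boundary space $X$.
\end{theorem}

\begin{proof}
Choose $\mathfrak M$ and $\chi$ as in Lemma \ref{closed}; such a character exists because $\cR$ has countable dimension. By \cite{Mat}, every Borel subalgebra is $K_\C$-conjugate to one containing a $\theta$-stable Cartan subalgebra of $\fg_0$. After translating $\chi$, we may therefore assume that $\fq=\fq_\chi$ is the sum of the non-negative eigenspaces of $\ad Y$, where $Y=Y_++Y_-$, the elements $Y_+\in i\fk_0$ and $Y_-\in\fs_0$ commute, and both lie in $\fq$. Let $\fg(s,t)$ be the joint eigenspaces of $(Y_+,Y_-)$. Then $\theta\fg(s,t)=\fg(s,-t)$.

The eigenvalues of $\ad Y_+$ on $\fq\cap\theta\fq$ are non-negative. Its trace on the subalgebra $\fk\cap\fq$ is zero, because this subalgebra is reductive and contains $Y_+$. So $Y_+$ centralizes $\fk\cap\fq$. Now let $0\ne x\in\fg(s,t)$ with $s>0$ and $|t|\le s$. Then $x+\theta x$ lies in $\fk\cap\fq$ and has eigenvalue $s$, so it is zero. Hence $t=0$ and $x\in\fs$. By duality the same holds for $s<0$.

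Let $\fp=\fl+\fn$ be the real parabolic subalgebra defined by $Y_-$. We have shown that $|s|<|t|$ whenever $t\ne0$ and $\fg(s,t)\ne0$, so that
\[
\fq=(\fq\cap\fl)+\fn .
\]
We have also shown that $Y_+$ centralizes $\fk\cap\fl$. Consequently each simple ideal of $\fl_0$ on which $Y_+$ acts non-trivially is of Hermitian type. Let $\fl_0'$ be the sum of these ideals, and $\fs^+$ the sum of the negative eigenspaces of $Y_+$ in $\fl$.

The group $K_\chi$ normalizes $\fq$, so it lies in the complex parabolic subgroups with Lie algebras $\fp$ and $\theta\fp$. Thus it lies in the centralizer of $Y_-$ in $K_\C$. It is open there, since $\fk\cap\fq=\fk\cap\fl$. That centralizer is the complexification of the centralizer in $K/Z$. Therefore $K_\chi$ is the complexification of $(K\cap P)/Z$ for an open subgroup $P$ of the parabolic subgroup with Lie algebra $\fp_0$. As $K\cap P$ normalizes $\fq$, it preserves $\fl'$ and $\fs^\pm$. We have found a boundary datum with $\fq_X=\fq$.

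Let $\Phi:\cR\to\cO(X)$ be given by Lemma \ref{taylor}. It is injective by Lemma \ref{simple}. Put $I=\bigoplus_{n\ge1}\cO_n$. By Lemma \ref{closed}, $\Phi$ induces an isomorphism $\cR/\mathfrak M\to\cO(X)/I=\cO_0$.

We claim that $\mathfrak M$ maps onto $I/I^2=\cO_1$. Its image is a $K$-stable $\cO_0$-submodule, so it is the space of sections of a homogeneous subbundle. It suffices to look at the fibre over $o$. Extend a given functional on $\fs^+$ to a functional $\eta$ on $\fg$ vanishing on $\fk+\fq$. Since $\fq=\fq_\chi$, there is $a\in\ker\chi$ with $\chi(da)=\eta$. The image of $a$ in $\cO_0$ vanishes to second order at $o$. So $a-\sum b_ic_i\in\mathfrak M$ for suitable $b_i,c_i\in\ker\chi$, and this element also has differential $\eta$ at $\chi$. This proves the claim.

By induction, $\cR$ maps onto $\cO(X)/I^n$ for every $n$. A given $K$-type does not occur in $I^n$ when $n$ is large. Hence $\Phi$ is onto.
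\end{proof}

\subsection{Inductive algebras}
Let $\sigma$ be an irreducible unitary representation. If a covariant algebra acts covariantly on $V$, then expanding $[\sigma(C),a]=0$ gives
\begin{equation}\label{casimir}
2\sum_i(x_i\cdot a)\,\sigma(x^i)+C\cdot a=0 .
\end{equation}

\begin{theorem}\label{main}
Let $\cA$ be an inductive algebra for an irreducible unitary representation $\sigma$ of a connected semisimple Lie group $G$. There is a boundary datum $(P,\Omega)$ with the following properties.
\begin{itemize}
\item[(a)] The elements of $\cA$ which are norm-smooth and $K$-finite under conjugation form a covariant algebra isomorphic to $\cO(X)$, and they are weakly dense in $\cA$.
\item[(b)] There is an irreducible Harish-Chandra module $\tau$ of $P/N$, with a covariant action $f\mapsto f(S)$ of the polynomials on $\fs^+$, such that $V\cong\Ind_P^G\tau$ and
\[
(fv)(k)=f(k,S)\,v(k),\qquad f\in\cO(X),\ v\in V,\ k\in K.
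\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) These elements form a covariant algebra $\cR$ acting faithfully and covariantly on $V$. If $a\in\cA$ and $\phi\in C_c^\infty(G/Z)$ is left $K$-finite, the weak integral $\int\phi(g)\sigma(g)a\sigma(g)^{-1}dg$ belongs to $\cR$. Using an approximate identity, we see that $\cR$ is weakly dense. Now apply Lemma \ref{three} and Theorem \ref{algebra}.

(b) The algebra $\cO_0$ of $K$-finite functions on $G/P$ is invariant. Let $\mathfrak M_o$ be its maximal ideal at $o$. Then $V'=V/\mathfrak M_oV$ is a $(\fp,K\cap P)$-module. An equivariant module over the coordinate ring of an affine homogeneous space is the space of sections of the bundle associated with its fibre. (If $Z$ is infinite, first twist by a character of $K$ so that $K$ acts on $V$ through a compact quotient.) Hence the $(\fg,K)$-map given by Frobenius reciprocity,
\[
v\longmapsto\big(k\mapsto\sigma(k)^{-1}v \bmod \mathfrak M_oV\big),
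\]
is a bijection of $V$ onto the module induced from $V'$.

As $a$ runs over $\cO_0$, the value $da(o)$ runs over $\fp^\perp=\fn$. So \eqref{casimir} shows that $\fn$ acts on $V'$ by scalars. These are zero, because $\fn=[\fp,\fn]$. The module $V'$ is admissible and irreducible because $V$ is; let $\tau$ be its twist by the modular character used in normalized induction. Finally, $\cO(X)/\mathfrak M_o\cO(X)$ is the algebra of polynomials on $\fs^+$. It acts covariantly on $V'$, and the formula follows from $K$-equivariance.
\end{proof}

\begin{theorem}\label{finite}
For each boundary space $X$ there are only finitely many faithful covariant actions of $\cO(X)$ on $V$. Consequently $\sigma$ has only finitely many inductive algebras.
\end{theorem}

\begin{proof}
Write $\cO=\cO(X)$. Given $n$ distinct faithful actions, let $\cO$ act on $V^n$ by using one on each summand. By Schur's lemma, the summands are pairwise non-isomorphic simple modules for the joint action of $\cO$ and $\fg$. So if $E\subset V$ is an irreducible $K$-subspace, its diagonal copy generates $V^n$.

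Filter $V^n$ by the subspaces $\cO\,U_j(\fg)E$. The associated graded space is a module over $\cO\otimes S(\fg)$ generated by $E$. It is annihilated by $\fk$, by the $G_\C$-invariants of $S(\fg)$ without constant term, and, in view of \eqref{casimir}, by all $da$ with $a\in\cO$. Let $\mathcal B$ be the quotient of $\cO\otimes S(\fg)$ by the ideal these elements generate. Then $n$ is at most the multiplicity of $E$ in $\mathcal B\otimes E$. By Hilbert's finiteness theorem, this multiplicity is finite provided every element of $\mathcal B^K$ is constant on the set of characters of $\mathcal B$.

A character of $\mathcal B$ is a pair $(\chi,\xi)$, where $\chi$ is a character of $\cO$ and $\xi\in\fs\cap\fq_\chi$ is nilpotent. By Lemma \ref{parabolic}, $\fq_\chi$ is parabolic. It is the sum of the non-negative eigenspaces of an element $Y$ of a $\theta$-stable Cartan subalgebra. The element $Y+\theta Y$ lies in $\fk\cap\fq_\chi$, and it has non-negative eigenvalues on $\fq_\chi\cap\theta\fq_\chi$. Its flow fixes $\chi$, and contracts $\xi$ to a nilpotent element $\xi'\in\fs\cap\mathfrak c$. Here $\mathfrak c\subset\fq_\chi$ is the centralizer of $Y$ and $\theta Y$, a $\theta$-stable reductive subalgebra. By Kostant and Rallis \cite{KR}, there is $h\in\fk\cap\mathfrak c$ with $[h,\xi']=2\xi'$. The flow of $h$ fixes $\chi$ and contracts $\xi'$ to $0$.

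So an element of $\mathcal B^K$ has the same value at $(\chi,\xi)$ and at $(\chi,0)$. That value is independent of $\chi$, because $\cO^K=\C$. This proves the first assertion. The second follows from Theorem \ref{main}(a), since there are finitely many boundary spaces.
\end{proof}

Prasad and Vemuri \cite{PV} point out that reducible representations are much harder, because of the commutative subalgebras of matrix algebras. In finite length, which includes the representations occurring in \cite{KM1} and \cite[\S5]{BHM}, the only new feature of the algebra is a nilpotent ideal.

\begin{corollary}
Let a covariant algebra $\cR$ act faithfully and covariantly on a Harish-Chandra module of finite length. Then $\cR$ has a nilpotent invariant ideal whose quotient is a finite product of algebras $\cO(X_i)$.
\end{corollary}

\begin{proof}
Take a composition series for the joint action of $\cR$ and $\fg$. By Lemmas \ref{three} and \ref{simple} and Theorem \ref{algebra}, the annihilator of each factor is a maximal invariant ideal with quotient some $\cO(X_i)$. The intersection of these ideals is nilpotent, and the distinct ones are comaximal.
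\end{proof}

\section{Tempered representations}

From now on $G$ has finite centre. Let $\fp_{\min}=\fm_{\min}+\fa_{\min}+\fn_{\min}$ be a minimal parabolic subalgebra, and $\rho$ the half sum of the roots in $\fn_{\min}$. An \emph{exponent} of an irreducible Harish-Chandra module $E$ is a functional $\xi$ such that $\xi+\rho$ is a weight of $\fa_{\min}$ in $E/\fn_{\min}E$. We use the following facts, which hold also for the groups $P/N$ (see \cite[\S6]{HS} and \cite[Chs.~4, 5]{Wa}). Exponents exist. The module is tempered if and only if the real part of each exponent is a combination of the simple restricted roots with non-negative coefficients. If it is square integrable, these coefficients are positive. An irreducible tempered module is unitarizable.

\begin{theorem}\label{tempered}
Let $\sigma$ be an irreducible tempered representation. Its inductive algebras are exactly the algebras induced from pairs $(\tau,S)$, where $(P,\Omega)$ is a boundary datum, $\tau$ is a tempered representation of $P/N$ with $\Ind_P^G\tau\cong\sigma$, and $S$ is a homogeneous tuple over $\Omega$ associated with $\tau$. If $\sigma$ belongs to the discrete series, then $P=G$.
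\end{theorem}

\begin{proof}
We saw in Section 2 that induced algebras are inductive. Conversely, let $P,\Omega,\tau,S$ be given by Theorem \ref{main}, with $\fp\supset\fp_{\min}$. Evaluation at the identity maps $V$ onto the inducing module, so every exponent $\xi$ of $\tau$ is an exponent of $V$. Thus $\operatorname{Re}\xi=\sum c_\alpha\alpha$, summed over the simple roots, with $c_\alpha\ge0$.

Let $\beta$ be the real part of the character by which the split centre $\fa_P$ of $\fl$ acts in $\tau$. The restrictions to $\fa_P$ of the simple roots outside $\fl$ form a basis of its dual, and the coordinates of $\beta$ in this basis are the corresponding $c_\alpha$. Since $\sigma$ is unitary, $V$ is also induced from the Hermitian dual of $\tau$. The same argument then shows that $-\beta$ has non-negative coordinates. Hence $c_\alpha=0$ for all simple roots outside $\fl$. It follows that $\tau$ is tempered, and that $P=G$ if $\sigma$ is square integrable.

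Thus $\tau$ is unitarizable. By irreducibility, the inner product of $V$ is, up to a scalar, that of the unitarily induced representation. Let $f\in\cO(X)$ act with norm $c$. Applying it to $\phi v$, with $\phi\in\cO_0$ and $v\in V$, we get
\[
\int_K|\phi(k)|^2\,\|f(k,S)v(k)\|^2dk\le c^2\int_K|\phi(k)|^2\,\|v(k)\|^2dk .
\]
Since $\cO_0$ is dense in $C(G/P)$, this gives $\|f(1,S)v(1)\|\le c\|v(1)\|$. So $S$ is bounded, and it is homogeneous by Lemma \ref{integrate}.
\end{proof}

For example, suppose $G$ is a complex group, or $\mathrm{SO}_0(n,1)$ with $n\ge3$. No Levi subalgebra then has a Hermitian simple ideal. So every inductive algebra of a tempered representation is self-adjoint, and is one of Mackey's algebras $L^\infty(G/P)$.

\section{Homogeneous tuples: a fixed point formula}

In this section and the next, $G$ is a non-compact simple group of Hermitian type with finite centre, and $\Omega=G/K\subset\fs^+$. Let $\sigma$ be an irreducible unitary representation of $G$. A homogeneous tuple $T$ associated with $\sigma$ gives a covariant action of the polynomials on $V$. The action is faithful, because a non-zero ideal stable under all derivatives contains $1$. So by Theorem \ref{finite} there are only finitely many such tuples. We now bound their number.

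\begin{notation}
Let $J(g,z)$ be the complex Jacobian of $g$ at $z$, and put $\omega(y)=\tr(\ad y|_{\fs^+})$ for $y\in\fk$. Let $W$ and $W_K$ be the Weyl groups of $\fg$ and $\fk$; the stabilizer of $\omega$ in $W$ is $W_K$. Given $T$, put
\[
\sigma_k(g)=\sigma(g)J(g,T)^k .
\]
By the chain rule this is a representation of the universal cover for real $k$, and of $G$ for integral $k$. It need not be unitary. Its space of $K$-finite vectors is $V$.
\end{notation}

\begin{lemma}\label{parameter}
There is a functional $\lambda$ on a Cartan subalgebra of $\fk$ such that $\sigma_k$ has infinitesimal character $\lambda+k\omega$ for all $k$. If $\sigma$ has regular infinitesimal character, then the infinitesimal characters of the $\sigma_k$ determine $T$.
\end{lemma}

\begin{proof}
For a polynomial map $s=\sum f_i\otimes x_i$ from $\fs^+$ to $\fg$, put $\sigma(s)=\sum f_i(T)\sigma(x_i)$. For $y\in\fk+\fs^-$ let
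\[
y^\flat=\sigma(z\mapsto e^{\ad z}y).
\]
The vector field of $e^{\ad z}y$ vanishes at $z$. Hence the operators $y^\flat$ commute with $T$ and form a representation of $\fk+\fs^-$. They also commute with $\sigma(v)$ for $v\in\fs^+$, since $\partial_ve^{\ad z}y=[v,e^{\ad z}y]$.

For $y\in\fs^-$ and the linear function $f=\langle y,\cdot\rangle$, we have $df(z)=-e^{\ad z}y$. Also $C\cdot f=0$, because $C$ acts as the invariant Laplacian. So $y^\flat=0$ by \eqref{casimir}.

Let $\mathcal D$ be the algebra of polynomial differential operators on $\fs^+$. We have made $V$ a module over $\mathcal D\otimes U(\fk)$, with the coordinates acting by $T$, with $\partial_v$ acting by $-\sigma(v)$, and with $y\in\fk$ acting by $y^\flat$. By \eqref{components}, the action of $U(\fg)$ factors through the homomorphism
\[
\iota:U(\fg)\to\mathcal D\otimes U(\fk),\qquad \iota(x)=-\partial_{x^+(z)}+x^0(z).
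\]
This is the usual action on sections of a homogeneous holomorphic vector bundle. It maps the centre of $U(\fg)$ into the centre of $U(\fk)$ by the Harish-Chandra homomorphism. The centre of $U(\fk)$ commutes with $\iota(\fg)$, so it acts by a character. We parametrize this character by $\lambda$, modulo $W_K$, with the shift chosen so that $\sigma$ has infinitesimal character $\lambda$. The divergence of $x^+$ is $\omega(x^0(z))$. So passing to $\sigma_k$ replaces $y^\flat$ by $y^\flat+k\omega(y)$. This proves the first assertion.

Let $T'$ be another tuple, with parameter $\lambda'$, giving the same infinitesimal characters. Some $w\in W$ satisfies $w(\lambda'+k\omega)=\lambda+k\omega$ for two values of $k$. Then $w\in W_K$, so we may take $\lambda'=\lambda$.

We now use two theorems of Beilinson and Bernstein \cite{BB1,BB2} (see also \cite[Chs.~2, 3]{Mil}) on the twisted differential operators $\mathcal D_\lambda$ of the full flag variety $\mathcal Y$. For regular $\lambda$, the functor $R\Gamma$ is an equivalence from the bounded derived category of quasi-coherent $\mathcal D_\lambda$-modules to that of modules over the corresponding central quotient of $U(\fg)$. If $\lambda$ is also dominant, then $\Gamma$ is an equivalence and there is no higher cohomology.

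Choose $\lambda$ in its $W_K$-orbit to be dominant for $\fk$. The part $\mathcal Y_0$ of $\mathcal Y$ lying over $\fs^+$ is the product of $\fs^+$ and the flag variety of $\fk$. The sections of $\mathcal D_\lambda$ over $\mathcal Y_0$ form the quotient of $\mathcal D\otimes U(\fk)$ determined by $\lambda$, and $U(\fg)$ maps to it by $\iota$. By the second theorem, applied to $\fk$, the two module structures on $V$ are the global sections of two $\mathcal D_\lambda$-modules $\mathcal M,\mathcal M'$ on $\mathcal Y_0$ without higher cohomology. The inclusion $j:\mathcal Y_0\to\mathcal Y$ is affine, so
\[
R\Gamma(j_*\mathcal M)=V=R\Gamma(j_*\mathcal M').
\]
By the first theorem, the identity of $V$ comes from an isomorphism $j_*\mathcal M\to j_*\mathcal M'$. Over $\mathcal Y_0$ this commutes with the coordinate functions of $\fs^+$. Hence $T=T'$.
\end{proof}

Let $H$ be a $\theta$-stable Cartan subgroup, with Lie algebra $\fh$ and split part $\fa=\fh\cap\fs$. It has finitely many fixed points in the compact dual of $\Omega$. Let $\zeta_1,\dots,\zeta_n$ be those in $\overline\Omega$, and $\mu_j\in\fh^*$ the trace of $\fh$ on the holomorphic tangent space at $\zeta_j$. The $\mu_j$ are distinct. A regular element of $H$ has the same fixed points as $\fh$, and they are non-degenerate. The next proof is modelled on the fixed point formula of Atiyah and Bott \cite{AB}.

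\begin{lemma}\label{lefschetz}
Suppose $\sigma$ has regular infinitesimal character, and its global character $\Theta$ is not identically zero on the regular elements of $H$. There is $\lambda_0\in\fh^*$ with the following property. For each homogeneous tuple associated with $\sigma$, there is an index $j$ such that $\sigma_k$ has infinitesimal character $\lambda_0+k\mu_j$ for all $k$.
\end{lemma}

\begin{proof}
Choose a regular $g_0\in H$ such that $\Theta(g_0)\ne0$ and the numbers $c_j=J(g_0,\zeta_j)$ are distinct. Let $D$ be a branch of the Weyl denominator near $g_0$. By Harish-Chandra's differential equations and regularity, $(D\Theta)(g_0\exp y)$ is a linear combination of exponentials $e^{\lambda'(y)}$ for small $y\in\fh_0$. Let $\lambda_0$ be one of the exponents that occur.

Choose a convex open neighbourhood $\Omega'$ of $\overline\Omega$ and a coordinate ball $B$ about the image of $g_0$ in $G_\C$. We take them so small that $gz$ is holomorphic on $B\times\Omega'$, and the fixed points of $g\in B$ in $\Omega'$ are $n$ non-degenerate points $\zeta_j(g)$ depending holomorphically on $g$. Let $T$ be a tuple. For $F$ holomorphic on $B\times\Omega'$ and a test function $\phi$ supported near $g_0$, put
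\[
A_F(\phi)=\int_G\phi(g)\,\sigma(g)F(g,T)\,dg .
\]
Integration by parts shows that this operator maps the Hilbert space continuously into the smooth vectors. So it is of trace class, and its trace is a distribution in $\phi$. Homogeneity gives $\sigma(g)g(T)=T\sigma(g)$, and therefore
\begin{equation}\label{commutator}
\tr A_{(z-gz)_iF}(\phi)=\tr\,[A_F(\phi),T_i]=0 .
\end{equation}

The components of $z-gz$ generate the ideal sheaf of the union of the graphs of the $\zeta_j(g)$. Choose holomorphic functions $E_j$ with $E_j(g,\zeta_l(g))=\delta_{jl}$. By Cartan's Theorem B, for each integer $k$ the function
\[
J(g,z)^k-\sum_jJ(g,\zeta_j(g))^kE_j(g,z)
\]
lies in the ideal generated by those components. Put $\theta_j=\tr A_{E_j}$. By \eqref{commutator}, the global character $\Theta_k$ of $\sigma_k$ is given near $g_0$ by
\begin{equation}\label{fixed}
\Theta_k(g)=\sum_{j=1}^nJ(g,\zeta_j(g))^k\,\theta_j(g).
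\end{equation}
Each $\Theta_k$ is an invariant eigendistribution, so it is analytic near $g_0$. Inverting a Vandermonde matrix, we see that the $\theta_j$ are analytic there too.

Put $\eta_j(y)=(D\theta_j)(g_0\exp y)$, let $p$ be a $W$-invariant polynomial, and let $\lambda$ be as in Lemma \ref{parameter}. Harish-Chandra's equations for $\Theta_k$ and \eqref{fixed} give
\[
\sum_j\big(c_je^{\mu_j(y)}\big)^k\,\big[p(\partial+k\mu_j)-p(\lambda+k\omega)\big]\eta_j(y)=0,\qquad k\in\mathbb Z.
\]
For small $y$ the numbers $c_je^{\mu_j(y)}$ are distinct, and their coefficients are polynomials in $k$. So each coefficient vanishes for all $k$. Taking $k=0$ shows that each $\eta_j$ is a combination of exponentials. Since $\sum\eta_j=D\Theta$, the exponent $\lambda_0$ occurs in some $\eta_j$. For this $j$ we get $p(\lambda_0+k\mu_j)=p(\lambda+k\omega)$ for all $p$ and $k$.
\end{proof}

To count the fixed points, we recall the boundary structure of $\Omega$ from \cite[\S\S6, 9]{Lo}. For $v\in\fs^+$ let $\xi_v\in\fs_0$ be the element with $\xi_v^+(0)=v$. For a tripotent $e$ let $e^\perp$ be its Peirce $0$-space. The set $\overline\Omega$ is the disjoint union of the faces
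\[
\Omega_e=e+(\Omega\cap e^\perp),
\]
and $G$ permutes them. The stabilizer of $\Omega_e$ is the parabolic subgroup defined by the non-negative eigenspaces of $\ad\xi_e$. The elements $\xi_v$ with $v\in e^\perp$ generate an ideal $\fg_e$, simple or zero, of the centralizer of $\xi_e$. The corresponding connected group $G_e$ has $\Omega_e$ as its symmetric space. The complementary ideal and the nilradical fix $\Omega_e$ pointwise.

The restricted root system is of type $C_r$ or $BC_r$, and $\fa_0$ is an intersection of root hyperplanes in a maximal abelian subspace of $\fs_0$. Hence $\fa_0$ has a basis
\begin{equation}\label{basis}
\xi_{e_1},\dots,\xi_{e_m},
\end{equation}
where $e_1,\dots,e_m$ are mutually orthogonal tripotents.

\begin{theorem}\label{bound}
Let $\sigma$ be an irreducible unitary representation with regular infinitesimal character, whose global character is not identically zero on the regular elements of $H$. Then $\sigma$ is associated with at most $2^{\dim\fa}$ homogeneous tuples. In particular there are at most $2^r$, where $r$ is the rank of $\Omega$.
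\end{theorem}

\begin{proof}
By Lemmas \ref{parameter} and \ref{lefschetz}, it suffices to show that $\fh$ has at most $2^m$ fixed points in $\overline\Omega$. Suppose it fixes a point of $\Omega_e$. Then $\fh_0$ stabilizes this face. Being $\theta$-stable, it centralizes $\xi_e$, and so $\xi_e\in\fa_0$. Thus $e=\sum\epsilon_ie_i$ with $\epsilon_i\in\{0,\pm1\}$. If $\epsilon_i=0$, then $\xi_{e_i}$ generates transvections of $\Omega_e$, and these have no fixed point. So all $\epsilon_i=\pm1$. Finally, a face contains at most one fixed point, since the geodesic joining two of them would be fixed pointwise.
\end{proof}

\section{Homogeneous tuples: the tempered case}

We now show that the bound of Theorem \ref{bound} is attained by tempered representations.

\begin{theorem}\label{discrete}
Every discrete series representation of $G$ is associated with exactly one homogeneous tuple. This tuple is the compression of a normal homogeneous tuple to a semi-invariant subspace.
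\end{theorem}

\begin{proof}
A discrete series representation has regular infinitesimal character, and its global character is non-zero on a compact Cartan subgroup $H\subset K$. So uniqueness follows from Theorem \ref{bound}.

Give $G/H$ an invariant complex structure for which the projection to $\Omega$ is holomorphic. By Schmid's theorem \cite{Sch}, $\sigma$ is realized on the square integrable harmonic $(0,q)$-forms with values in a homogeneous holomorphic line bundle, for a suitable $q$ and a suitable bundle. The invariant metric is complete, so this space is
\[
\mathcal H=\ker\bar\partial\ominus\overline{\operatorname{ran}\bar\partial},
\]
where $\bar\partial$ has its maximal domain in $L^2$. Multiplication by the coordinates of $\Omega$ is a normal homogeneous tuple on the space of all square integrable forms. Multiplication $M_f$ by a bounded holomorphic function $f$ on $\Omega$ commutes with $\bar\partial$, so it preserves both $\ker\bar\partial$ and $\overline{\operatorname{ran}\bar\partial}$. Hence $\mathcal H$ is semi-invariant. By Sarason's lemma, $f\mapsto P_{\mathcal H}M_f|_{\mathcal H}$ is a homomorphism. It is covariant because $P_{\mathcal H}$ commutes with $G$. The images of the coordinates form the required tuple.
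\end{proof}

For the holomorphic discrete series $q=0$, and we get the familiar multiplication tuple on a Hilbert space of holomorphic functions.

\begin{corollary}
Let $\sigma$ be a discrete series representation of any connected non-compact simple Lie group with finite centre. If the group is not of Hermitian type, the scalars are the only inductive algebra. If it is, there are exactly three: the scalars, the weakly closed algebra generated by the tuple of Theorem \ref{discrete}, and the adjoint of that algebra.
\end{corollary}

\begin{proof}
By Theorem \ref{tempered} we have $P=G$. So $X$ is a point, or $G/K$ with one of its two invariant complex structures. Taking adjoints interchanges the last two cases, and Theorem \ref{discrete} gives one tuple for each. The two algebras differ, because by Theorem \ref{main}(a) their smooth $K$-finite parts cannot contain both $K$-types $\fs^+$ and $\fs^-$.
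\end{proof}

Now let $\sigma$ be irreducible and tempered, with regular infinitesimal character. By Harish-Chandra's theory \cite[Chs.~X, XIV]{Kn},
\begin{equation}\label{standard}
\sigma\cong\Ind_{MAN}^G(\delta\otimes e^{i\nu}),
\end{equation}
where $\delta$ is a discrete series representation of $M$ and $\nu\in\fa_0^*$. This holds for every parabolic subgroup $MAN$ with Levi factor $MA$. The global character is not identically zero on the Cartan subgroup of $MA$ with split part $A$. The representations \eqref{standard} with regular infinitesimal character have full Plancherel measure.

Take the basis \eqref{basis} of $\fa_0$. For $\epsilon\in\{\pm1\}^m$ put $e=\sum\epsilon_ie_i$, and choose $N$ so that $P=MAN$ stabilizes $\Omega_e$. The algebra $\fg_e$ commutes with $\fa$, so it is an ideal of $\fm$, and $AN$ fixes $\Omega_e$ pointwise. The restriction of $\delta$ to $G_e$ is a direct sum of discrete series representations. On each isotypic component, take the tuple of Theorem \ref{discrete} tensored with the identity. Let $S_\epsilon$ be the direct sum of these tuples, translated by $e$, so that its spectrum lies in $\overline{\Omega_e}$. If $\Omega_e$ is a point, let $S_\epsilon=e$.

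\begin{theorem}\label{count}
The representation \eqref{standard} is associated with exactly $2^{\dim A}$ homogeneous tuples. They are the tuples
\[
(T_\epsilon v)(g)=g(S_\epsilon)\,v(g),\qquad\epsilon\in\{\pm1\}^m ,
\]
on the induced space just described. Each has $\overline\Omega$ as a complete spectral set.
\end{theorem}

\begin{proof}
Write $S=S_\epsilon$ and $\tau=\delta\otimes e^{i\nu}$. Let $p\in M$. The operator $\delta(p)$ permutes the $G_e$-isotypic components and respects their tensor decompositions. So $p^{-1}(\delta(p)^*S\delta(p))$ is again, on each component, a homogeneous tuple for $G_e$ tensored with the identity. By the uniqueness in Theorem \ref{discrete}, it equals $S$. Since $AN$ fixes the face and acts by scalars, we get
\[
\tau(p)^*S\tau(p)=p(S),\qquad p\in P.
\]
Hence $T_\epsilon$ is well defined. For every matrix-valued function $f$ holomorphic near $\overline\Omega$, Theorem \ref{discrete} gives
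\[
\|f(T_\epsilon)\|=\sup_{k\in K}\|f(k(S))\|\le\sup_\Omega\|f\| .
\]
Also $(\sigma(h)^*T_\epsilon\sigma(h)v)(g)=(hg)(S)v(g)$, so $T_\epsilon$ is homogeneous. By Theorem \ref{bound}, it remains to show that the $T_\epsilon$ are distinct when carried to the space of $\sigma$.

Work on the universal cover. The map $v\mapsto J(\cdot,S)^{-k}v$ identifies the representation $\sigma_k$ attached to $T_\epsilon$ with the one induced from
\[
\tau_k(p)=\tau(p)J(p,S)^k .
\]
For $z\in\Omega_e$ the function $J(\cdot,z)$ is a character of $AN$, and so is trivial on $N$. It is independent of $z$, because $G_e$ commutes with $A$. Call it $e^{\mu_\epsilon}$, where $\mu_\epsilon\in\fa_0^*$. In Jordan triple notation the vector field of $\xi_{e_i}$ is $e_i-\{z,e_i,z\}$. Its derivative at $e$ is $w\mapsto-2\epsilon_i\{e_i,e_i,w\}$. Hence
\[
\mu_\epsilon(\xi_{e_i})=-\epsilon_ib_i,
\]
with constants $b_i>0$ independent of $\epsilon$.

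Thus $\sigma_k$ has infinitesimal character $(\lambda_{k,\epsilon},\,i\nu+k\mu_\epsilon)$, where $\lambda_{k,\epsilon}$ parametrizes any joint eigenvalue of the centre of $U(\fm)$ in $\tau_k$. On a fixed $(K\cap M)$-isotypic space, which is finite-dimensional, that centre acts by operators depending polynomially on $k$. So we may take $\lambda_{k,\epsilon}$ to converge, as $k\to0$, to the infinitesimal character $\lambda_\delta$ of $\delta$.

Suppose $T_\epsilon=T_{\epsilon'}$. For small $k\ne0$, the two parameters of $\sigma_k$ are $W$-conjugate and close to the regular point $(\lambda_\delta,i\nu)$. They are therefore equal. Hence $\mu_\epsilon=\mu_{\epsilon'}$, and $\epsilon=\epsilon'$.
\end{proof}

On the disc this gives one homogeneous operator for each discrete series representation and two for each principal series representation with regular infinitesimal character, in agreement with \cite{BM2,PV}.

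Theorem \ref{main} places the inductive algebras of an arbitrary irreducible representation among finitely many algebraic candidates. We expect that every candidate occurs.

\begin{conjecture}
Let $V$ be the Harish-Chandra module of an irreducible unitary representation of a connected semisimple Lie group, and let $X$ be a boundary space. Then every covariant action of $\cO(X)$ on $V$ is by bounded operators.
\end{conjecture}

\end{document}
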